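\documentclass[11pt,a4paper]{article}
\usepackage[english]{babel}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem{assn}[thm]{Assumption}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\e}{\varepsilon}
\newcommand{\bone}{\mathbf 1}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cN}{\mathcal N}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cS}{\mathcal S}
\newcommand{\fd}{\mathfrak d}
\newcommand{\fq}{\mathfrak q}
\newcommand{\ov}[1]{\overline{#1}}
\newcommand{\lrang}[1]{\langle #1 \rangle}
\newcommand{\rD}{\rho^{\mathrm{Dir}}}
\newcommand{\rNe}{\rho^{\mathrm{Neu}}}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\tr}{tr}
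\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Err}{Err}
\allowdisplaybreaks

\title{Sharp hydrodynamic limit and fluctuations for\\ Glauber-Kawasaki dynamics on the Sierpi\'nski gasket}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the exact order of the error in the hydrodynamic limit for Glauber-Kawasaki dynamics on the Sierpi\'nski gasket, and we prove the nonequilibrium central limit theorem. Both results cover every scaling of the boundary reservoirs and need no entropy or regularity assumption on the initial data. The main observation is that the law of the configuration, conditioned on what is seen at the Glauber updates, is strongly Rayleigh. It yields a quantitative replacement lemma on every finite weighted graph. As a further consequence we characterize, in the absence of reservoirs, the sequences of graphs on which the reaction--diffusion description is valid for all local Glauber rates: the normalized trace of the resolvent of the random walk has to vanish.

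\medskip\noindent
\textbf{Keywords}: Hydrodynamic limit, nonequilibrium fluctuations, Sierpi\'nski gasket, strongly Rayleigh measure. \quad
\textbf{2020MSC}: 60K35, 82C22, 28A80, 60F17.
\end{abstract}

\tableofcontents

\section{Introduction}

Our aim is to understand how accurately a reaction--diffusion equation describes an interacting particle system whose underlying space is not a lattice. We ask for the size of the error, for its limit law, and for the property of the space that makes it small.

The system is the Glauber-Kawasaki dynamics, in which particles are stirred rapidly and are created and destroyed at rates that depend on the nearby configuration. On lattices, its hydrodynamic limit and its fluctuations go back to De Masi, Ferrari and Lebowitz \cite{DFL}. More recent results on nonequilibrium fluctuations on the torus in dimension at most three rest on relative entropy bounds \cite{JM,GJMM,LS}. They compare the law of the process with a product measure whose profile is smooth and bounded away from $0$ and $1$.

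Less is known beyond lattices. Exclusion processes with a linear hydrodynamic equation have been treated on manifolds \cite{vGR,IKT}. On the Sierpi\'nski gasket, Jara obtained the equilibrium fluctuations and the hydrodynamic limit of the zero-range process \cite{Jar06,Jar09}. Chen and Gon\c{c}alves \cite{CG} did the same for the exclusion process with three reservoirs slowed down by a factor $b^{-N}$, where $N$ is the level of the graph. They found Dirichlet, Robin and Neumann conditions for $b<\frac53$, $b=\frac53$ and $b>\frac53$. Nonequilibrium fluctuations for that linear model are reported in \cite[Section 9]{Che}. Chen and Yang \cite{CY} derive nonlinear stochastic limits on the gasket from an Ising--Kac model, which has a mesoscopic interaction and no stirring.

The closest work is that of van Meurs and Tsunoda \cite{vMT}. They add local Glauber rates to the model of \cite{CG} and prove, by 1-block and 2-blocks estimates, that the empirical density converges in probability to the solution of a nonlinear reaction--diffusion equation. Their theorem gives no rate, and they leave the fluctuations open.

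We strengthen their theorem in three ways.
\begin{enumerate}
\item For every $b>0$ and every initial law, the error is at most a constant times the initial error plus $3^{-N/2}+\theta_b^N$, uniformly on bounded time intervals and in a norm of type $H^{-1}$ (Theorem \ref{t:rate}). Here $\theta_b=\min\{\frac{3b}5,\frac5{3b}\}$ for $b\ne\frac53$ and $\theta_{5/3}=0$. This order is attained, with one degenerate exception that we identify (Theorem \ref{t:opt}).
\item The fluctuation field converges to an Ornstein--Uhlenbeck process as soon as it converges at time zero (Theorem \ref{t:clt}). Two new thresholds appear, at $b=5/3^{3/2}$ and $b=5/3^{1/2}$. Between them, except at $b=\frac53$, the boundary error exceeds the fluctuations and the centering has to be corrected. This includes the unscaled case $b=1$.
\item On an arbitrary finite weighted graph we bound the distance to the discrete reaction--diffusion equation in terms of the Green function. Without reservoirs, this gives a necessary and sufficient condition for the distance to vanish (Theorem \ref{t:gen}).
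\end{enumerate}

The key ingredient is a replacement lemma that uses neither entropy nor block estimates. Borcea, Br\"and\'en and Liggett \cite{BBL} proved that stirring preserves the strongly Rayleigh property, a strong form of negative dependence. Reservoirs preserve it too \cite{Wag}, and Salez \cite{Sal} has exploited this on general networks. Interacting Glauber rates destroy the property. We observe that it is restored if one conditions on the local configurations seen at the Glauber updates. Each observation then moves the conditional mean by a bounded amount in $\ell^1$, a feature of strongly Rayleigh measures on which the concentration results of Pemantle and Peres \cite{PP} also rest. Hence the conditional mean stays close to the deterministic solution in a strong norm. Adding observations that do not affect the dynamics gives the Boltzmann--Gibbs principle. We are not aware of an earlier use of this conditioning. The large deviation problems raised in \cite{vMT} are not addressed here.

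Section \ref{s:model} contains the model and the results. In Section \ref{s:rate} we prove Theorem \ref{t:rate}, apart from the replacement lemma, which we prove in Section \ref{s:repl}. Section \ref{s:fluct} treats the fluctuations and the lower bounds, and Section \ref{s:gen} treats general graphs.

\section{Model and main results}\label{s:model}

We recall the setting of \cite{vMT} and then state our results, first on the gasket and then on general graphs.

\subsection{The gasket and its discretization}

Let $V_0=\{a_0,a_1,a_2\}$ be the corners of an equilateral triangle of unit side, and $\varphi_i(x):=(x+a_i)/2$. The gasket $K$ is the nonempty compact set with $K=\bigcup_i\varphi_i(K)$. For a word $w=w_1\cdots w_k$ over $\{0,1,2\}$ we put $|w|:=k$ and $\varphi_w:=\varphi_{w_1}\circ\dots\circ\varphi_{w_k}$, and call $K_w:=\varphi_w(K)$ a $k$-cell. The measure $m$ on $K$ is given by $m(K_w)=3^{-|w|}$, and $L^2:=L^2(K,m)$.

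The graph of level $N$ has the sites $V_N:=\bigcup_{|w|=N}\varphi_w(V_0)$. Its edge set $E_N$ consists of the pairs of sites in a common $N$-cell. We write $V_N^0:=V_N\setminus V_0$ and
\[
h:=\tfrac23\,3^{-N},\qquad\text{so that}\qquad h|V_N|=1+3^{-N}.
\]

\subsection{Glauber-Kawasaki dynamics}

For $\eta\in\{0,1\}^{V_N}$, let $\eta^{xy}$ be obtained by exchanging $\eta(x)$ and $\eta(y)$, and $\eta^x$ by flipping $\eta(x)$. Fix $b>0$ and $\lambda_\pm:V_0\to(0,\infty)$. The process $(\eta_t)_{t\ge0}$ has the generator
\begin{align*}
L_NF(\eta):={}&5^N\sum_{\{x,y\}\in E_N}[F(\eta^{xy})-F(\eta)]+\sum_{x\in V_N^0}c_x(\eta)[F(\eta^x)-F(\eta)]\\
&+\Big(\frac5b\Big)^N\sum_{a\in V_0}\big[\lambda_+(a)(1-\eta(a))+\lambda_-(a)\eta(a)\big][F(\eta^a)-F(\eta)].
\end{align*}
Its empirical measure is $\pi_t^N:=|V_N|^{-1}\sum_x\eta_t(x)\delta_x$.

Fix $L_0\ge1$, and let $\Lambda_x$ be the ball of radius $L_0$ around $x$ in the graph distance. We call $S_x:=2^N(\Lambda_x-x)$ the shape at $x$. We always take $N$ so large that the finite set $\cS:=\{S_x:x\in V_N^0\}$ does not depend on $N$. The following is \cite[Assumption 2.1]{vMT}.

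\begin{assn}
There are functions $c(\cdot;S):\{0,1\}^S\to(0,\infty)$, $S\in\cS$, such that $c_x(\eta)=c(\eta|_{\Lambda_x};S_x)$ for all $x\in V_N^0$.
\end{assn}

Let $\omega_S$ be the limiting proportion of sites with shape $S$, and $\nu_\rho$ the Bernoulli product measure with mean $\rho$. We define the polynomials
\[
\Phi_S(\rho):=E_{\nu_\rho}[(1-2\xi(0))c(\xi;S)],\qquad
\Phi:=\sum_S\omega_S\Phi_S,\qquad
\Psi(\rho):=\sum_S\omega_SE_{\nu_\rho}[c(\xi;S)].
\]

\subsection{Calculus on the gasket}\label{s:calc}

The facts in this section are standard \cite{Kig,Str}. The energies
\[
\cE_N(f):=\Big(\frac53\Big)^N\sum_{\{x,y\}\in E_N}(f(x)-f(y))^2
\]
increase to a limit $\cE(f)$. We use the same symbols for the associated bilinear forms. The space $\cF:=\{f\in C(K):\cE(f)<\infty\}$, with $\|f\|_\cF^2:=\cE(f)+\|f\|_{L^2}^2$, is a Hilbert space that embeds compactly in $C(K)$. It satisfies $\|ff'\|_\cF\le C\|f\|_\cF\|f'\|_\cF$. We set $\cF_0:=\{f\in\cF:f|_{V_0}=0\}$. Finite measures, and functions $\phi\in L^2$ identified with $\phi\,m$, are elements of the dual space $\cF^*$.

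From $(\osc_Kf)^2\le C\cE(f)$ and $\cE(f)=(\frac53)^k\sum_{|w|=k}\cE(f\circ\varphi_w)$ we get, for all $k\ge0$,
\begin{equation}\label{osc}
\sum_{|w|=k}(\osc_{K_w}f)^2\le C\Big(\frac35\Big)^k\cE(f).
\end{equation}
Comparing $f$ with its mean on a $k$-cell then gives
\begin{equation}\label{sob}
\|f\|_\infty^2\le C3^k\|f\|_{L^2}^2+C\Big(\frac35\Big)^k\cE(f).
\end{equation}

Each $f:V_N\to\R$ has an $N$-harmonic extension $\tilde f\in\cF$, and $\cE(\tilde f,\phi)=\cE_N(f,\phi)$ for all $\phi\in\cF$. We have $\tilde f=\sum_xf(x)\chi_x^N$. The functions $\chi_x^N\ge0$ sum to one, and $\chi_x^N$ is supported on the $N$-cells that contain $x$. Its integral is $h$ for $x\in V_N^0$ and $h/2$ for $x\in V_0$. For $\phi\in\cF$ we write $\Pi_k\phi:=\sum_{x\in V_k}\phi(x)\chi_x^k$, and for $\phi\in L^2$ we define the local averages
\[
\ov\phi(x):=\frac1h\int_K\phi\,\chi_x^N\,dm,\qquad x\in V_N.
\]
Finally, for $f\in\cF$ the measures
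\[
\Gamma_N(f):=\Big(\frac53\Big)^N\sum_{\{x,y\}\in E_N}(f(x)-f(y))^2\,\frac{\delta_x+\delta_y}2
\]
converge weakly to the energy measure $\Gamma(f)$.

\subsection{The reaction--diffusion equation}

Fix $T>0$ and a measurable profile $\rho_\circ:K\to[0,1]$. Let $\lambda:=\lambda_++\lambda_-$ and $\rho_B:=\lambda_+/\lambda$. We consider
\[
\partial_t\rho=\tfrac23\Delta\rho+\Phi(\rho),\qquad
\partial^\perp\rho(a)=-r(a)(\rho(a)-\rho_B(a))\quad(a\in V_0),\qquad\rho_0=\rho_\circ.
\]

\begin{defn}\label{d:sol}
A function $\rho\in L^2(0,T;\cF)\cap C([0,T];L^2)$ with $0\le\rho\le1$ is a solution with Robin coefficient $r:V_0\to[0,\infty)$ if, for all $t\le T$ and $f\in\cF$,
\begin{equation}\label{weak}
\int_K(\rho_t-\rho_\circ)f\,dm=\int_0^t\Big[-\frac23\cE(\rho_s,f)-\frac23\sum_ar(a)(\rho_s(a)-\rho_B(a))f(a)+\int_K\Phi(\rho_s)f\,dm\Big]ds.
\end{equation}
For $r=\infty$ we require $\rho_s|_{V_0}=\rho_B$ for a.e.\ $s$, take $f\in\cF_0$ and omit the sum over $a$.
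\end{defn}

These are the solutions of \cite{vMT} in variational form.\footnote{In \cite[Definition 5.1]{vMT}, the factor next to $\partial^\perp F_s(a)$ is printed as $\rho_B(a)$. Integration by parts gives $\rho_s(a)$, and this is the reading we use.} Existence and uniqueness follow from the variational theory of semilinear equations with a Lipschitz nonlinearity. The bounds $0\le\rho\le1$ propagate because $\Phi(0)\ge0\ge\Phi(1)$. Testing with $\rho$ minus the harmonic extension of $\rho_B$ gives
\begin{equation}\label{energy}
\int_0^T\cE(\rho_t)\,dt\le C\qquad\text{uniformly in $r$ and $\rho_\circ$.}
\end{equation}
We write $\rD$ and $\rNe$ for the solutions with $r=\infty$ and $r=0$. We also put $\cQ^r(f,f'):=\frac23\cE(f,f')+\frac23\sum_ar(a)f(a)f'(a)$, with $\cQ^\infty:=\frac23\cE$ on $\cF_0$.

\subsection{The rate of convergence and the fluctuations}

The limiting coefficient $r_*$, the test space $\cH$ and the number $\theta_b$ are as follows.
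\[
\begin{array}{c|ccc}
&b<\frac53&b=\frac53&b>\frac53\\[2pt]\hline
r_*&\infty&\lambda&0\\
\cH&\cF_0&\cF&\cF\\
\theta_b&3b/5&0&5/(3b)
\end{array}
\]
From now on $\rho$ is the solution with coefficient $r_*$, and $\rho^N$ is the solution on $K$ with coefficient
\[
r_N:=\Big(\frac5{3b}\Big)^N\lambda.
\]
We measure the error and the initial error by
\[
\Err_N:=\E\Big[\sup_{t\le T}\|\pi_t^N-\rho_t\|_{\cH^*}^2\Big]^{1/2},\qquad
\Err_N^\circ:=\E\big[\|\pi_0^N-\rho_\circ\|_{\cF^*}^2\big]^{1/2}.
\]

\begin{thm}[Rate of convergence]\label{t:rate}
Let $b>0$. There is a constant $C$, depending only on $T,b,\lambda_\pm,L_0$ and $c$, such that for every $\rho_\circ$ and every initial law
\[
\Err_N\le C\big(\Err_N^\circ+3^{-N/2}+\theta_b^N\big).
\]
\end{thm}

This contains the hydrodynamic limits in \cite[Theorems 2.5 and 5.3]{vMT}. Indeed, their hypothesis on the initial law implies $\Err_N^\circ\to0$, because the unit ball of $\cF$ is compact in $C(K)$. Convergence against test functions in $\cH$ extends to $C(K)$, because each site carries at most one particle.

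For the product law with means $\ov{\rho_\circ}$ we have $\Err_N^\circ=O(3^{-N/2})$. This follows from independence, $\sup_x\|\delta_x\|_{\cF^*}<\infty$ and \eqref{avg} below. For all initial laws that are this accurate, the bound is sharp.

\begin{thm}[Optimality]\label{t:opt}
Suppose that $\Err_N^\circ=O(3^{-N/2})$. As $N\to\infty$,
\[
\Err_N\asymp
\begin{cases}
3^{-N/2}+\theta_b^N&\text{if }\rD\ne\rNe\text{ on }[0,T],\\
3^{-N/2}&\text{if }\rD=\rNe\text{ on }[0,T].
\end{cases}
\]
\end{thm}

Next we describe the fluctuations. For $t\le T$ and $f\in\cH$, let $\psi=\psi^{t,f}\in L^2(0,t;\cH)\cap C([0,t];L^2)$ be the solution of the backward linearized equation
\begin{equation}\label{back}
\int_K(f-\psi_s)\phi\,dm=\int_s^t\Big[\cQ^{r_*}(\psi_\tau,\phi)-\int_K\Phi'(\rho_\tau)\psi_\tau\phi\,dm\Big]d\tau,\qquad s\le t,\ \phi\in\cH.
\end{equation}
It satisfies $\psi_s\in\cH$ for every $s$; see Lemma \ref{l:test}. The noise is described by the quadratic form
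\begin{align*}
\fq_s(f):={}&\frac43\int_K\rho_s(1-\rho_s)\,d\Gamma(f)+\int_K\Psi(\rho_s)f^2\,dm\\
&+\frac23\,\bone_{\{b=5/3\}}\sum_a\big[\lambda_+(a)(1-\rho_s(a))+\lambda_-(a)\rho_s(a)\big]f(a)^2.
\end{align*}

\begin{thm}[Nonequilibrium fluctuations]\label{t:clt}
Let $b>0$ and $Y_t^N:=|V_N|^{1/2}(\pi_t^N-\rho_t^N)$. Suppose that $Y_0^N$ converges in law in $\cF^*$ to some $Y_0$. Then $Y^N$ converges in law in $D([0,T];\cH^*)$ to the continuous process
\[
Y_t(f)=Y_0(\psi_0^{t,f})+X_t(f),\qquad f\in\cH,
\]
where $X$ is centered Gaussian, independent of $Y_0$, and
\[
\E[X_t(f)X_{t'}(f')]=\int_0^{t\wedge t'}\fq_s(\psi_s^{t,f},\psi_s^{t',f'})\,ds.
\]
\end{thm}

Thus $Y$ is the mild solution of $\partial_tY=\frac23\Delta Y+\Phi'(\rho)Y+\dot W$, where $\dot W$ is white in time with spatial covariance $\fq_t$. By Lemma \ref{l:bdry}, we may center at $\rho$ instead of $\rho^N$ if $\theta_b<3^{-1/2}$, that is, if
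\[
b<5/3^{3/2},\qquad b=5/3\qquad\text{or}\qquad b>5/3^{1/2}.
\]
For all other $b$, Lemma \ref{l:bias} shows that $3^{N/2}\sup_t\|\rho_t^N-\rho_t\|_{\cH^*}$ does not vanish, unless $\rD=\rNe$.

\subsection{General graphs}\label{s:setting}

Let $V$ be any set with $n<\infty$ elements. Take rates $\kappa_{xy}=\kappa_{yx}\ge0$ and $\alpha,\beta:V\to[0,\infty)$, and consider the generator
\begin{gather*}
LF(\eta):=L^0F(\eta)+\sum_xc_x(\eta)[F(\eta^x)-F(\eta)],\\
L^0F(\eta):=\sum_{\{x,y\}}\kappa_{xy}[F(\eta^{xy})-F(\eta)]+\sum_x\big[\alpha(x)(1-\eta(x))+\beta(x)\eta(x)\big][F(\eta^x)-F(\eta)].
\end{gather*}
We assume that $0\le c_x\le\bar c$ and that $c_x$ depends only on $\eta|_{\Lambda_x}$. Here $x\in\Lambda_x$, $|\Lambda_x|\le\ell$, and each site lies in at most $\ell$ of the sets $\Lambda_x$. No relation between these sets and $\kappa$ is assumed.

On $\R^V$ we use the dot product and the unnormalized norms $|f|$, $|f|_1$ and $|f|_\infty$. Define the symmetric matrices
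\[
Af(x):=\sum_y\kappa_{xy}(f(y)-f(x))-(\alpha(x)+\beta(x))f(x),\qquad P_t:=\mathrm e^{tA},\qquad G:=(1-A)^{-1}.
\]
We extend every function $F$ on $\{0,1\}^V$ to the polynomial $F(u):=E_{\nu_u}[F]$ on $[0,1]^V$, where $\nu_u$ is the product measure with means $u$. With $g_x(\eta):=(1-2\eta(x))c_x(\eta)$ and $g=(g_x)_x$, the discrete reaction--diffusion equation is
\begin{equation}\label{ode}
\partial_tu=Au+\alpha+g(u).
\end{equation}
It leaves $[0,1]^V$ invariant.

Let $\varrho\in[0,1]^V$ solve $A\varrho+\alpha=0$; the mean of any invariant law of $L^0$ does. The two relevant parameters are
\[
E_\varrho:=\frac1n\sum_{\{x,y\}}\kappa_{xy}(\varrho(x)-\varrho(y))^2,\qquad
\gamma:=\min_{B\subset V}\Big(\frac{|B|}n+\max_{x\notin B}G(x,x)\Big).
\]
Without reservoirs, that is, if $\alpha=\beta=0$, we have $E_\varrho=0$. Since $0\le G(x,x)\le1$, Markov's inequality gives
\begin{equation}\label{kyfan}
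n^{-1}\tr G\le\gamma\le2\,(n^{-1}\tr G)^{1/2}.
\end{equation}

\begin{thm}[General graphs]\label{t:gen}
Let $\eta_0$ be deterministic, and let $u$ solve \eqref{ode} with $u_0=\eta_0$.
\begin{enumerate}
\item[(i)] For all $t\le T$ and $f:V\to[-1,1]$,
\begin{equation}\label{gen}
\E\Big|\frac1n\,f\cdot(\eta_t-u_t)\Big|\le C\big(n^{-1/2}+\gamma\big),
\end{equation}
where $C$ depends only on $T,\ell,\bar c$ and an upper bound for $E_\varrho$.
\item[(ii)] If $\kappa_{xy}\ge\kappa>0$ on the edges of a connected graph on $V$, then $\gamma\le6(n^{-1}+\kappa^{-1/2})$.
\item[(iii)] Consider a sequence of weighted graphs $(V,\kappa)$ without reservoirs and with $n\to\infty$. The left-hand side of \eqref{gen} tends to zero for all $t,\ell,\bar c$ and all sequences of Glauber rates, initial configurations and test functions if and only if $n^{-1}\tr G\to0$.
\end{enumerate}
\end{thm}

\section{Proof of Theorem \ref{t:rate}}\label{s:rate}

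The gasket fits Section \ref{s:setting} with $\kappa_{xy}=5^N$ on $E_N$, with $\alpha=(5/b)^N\lambda_+$ and $\beta=(5/b)^N\lambda_-$ on $V_0$, and with $c_a=0$ for $a\in V_0$. On the gasket, $u$ always denotes the solution of \eqref{ode} with $u_0=\ov{\rho_\circ}$. We compare $\eta$ with $u$, $u$ with $\rho^N$, and $\rho^N$ with $\rho$.

\subsection{Preparation: discrete norms and the heat kernel}

Let $\lrang{f,f'}_N:=h\,f\cdot f'$ and $\|f\|_s^2:=\lrang{f,(1-A)^sf}_N$ for $s\in\R$. Let $[f]:=h\sum_xf(x)\delta_x$. We have $\lrang{f,-Af}_N=\cQ^{r_N}(\tilde f)$, and $\|\tilde f\|_{L^2}\le\|f\|_0$ by Jensen's inequality. Hence $\|\tilde f\|_\cF\le C\|f\|_1$. Also $\|\phi|_{V_N}\|_1\le C\|\phi\|_\cF$ for $\phi\in\cH$, because either $r_N$ is bounded or $\phi|_{V_0}=0$. By duality,
\begin{equation}\label{dual}
\|[f]\|_{\cH^*}\le C\|f\|_{-1},\qquad\|f\|_{-1}\le C\|[f]\|_{\cF^*}.
\end{equation}
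Moreover, $\lrang{\ov\phi,f}_N=\int\phi\tilde f\,dm$. Thus $[\ov\phi]-\phi$ maps $f\in\cF$ to $\int\phi(\Pi_Nf-f)\,dm$, and \eqref{osc} gives
\begin{equation}\label{avg}
\|[\ov\phi]-\phi\|_{\cF^*}\le C5^{-N/2}\qquad\text{if }|\phi|\le1.
\end{equation}

Let $\lambda_j\ge0$ be the eigenvalues of $-A$, with eigenvectors $f_j$ that are orthonormal for $\lrang{\cdot,\cdot}_N$. Let $\fd:=\log3/\log5$, and note that $\frac12<\fd<\frac34$.

\begin{lem}\label{l:heat}
On the gasket, $E_\varrho\le2$, $n\gamma\le C$, $P_t(x,y)\le Cht^{-\fd}$ for $0<t\le T$, and $\sum_j(1+\lambda_j)^{-3/4}\le C$.
\end{lem}

\begin{proof}
The function $\varrho$ is discrete harmonic on $V_N^0$, so $E_\varrho\le\cE_N(\varrho)=\cE_0(\varrho)\le2$. For $f=G(x,\cdot)/h$, \eqref{sob} gives $f(x)^2\le C\|f\|_1^2=Cf(x)$. Hence $\gamma\le\max_xG(x,x)\le Ch$.

Next take $f=P_t(x,\cdot)/h$. By the spectral theorem, $\|f\|_0^2\le f(x)$ and $\lrang{f,-Af}_N\le f(x)/t$. Then \eqref{sob} gives $f(x)\le C3^k(1+5^{-k}/t)$. We choose $k$ with $5^{-k}\asymp t$ and use $P_t(x,y)^2\le P_t(x,x)P_t(y,y)$. Finally, the sum over $j$ is at most $C\int_0^Tt^{-1/4}\tr P_t\,dt\le C\int_0^Tt^{-1/4-\fd}dt$.
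\end{proof}

\subsection{The replacement lemma}

The next lemma holds in the general setting of Section \ref{s:setting}, and its constants depend only on $T,\ell,\bar c$ and a bound for $E_\varrho$. A \emph{local family} consists of bounded, measurable, deterministic functions $\phi_x(s,\eta)$, $x\in V$, such that $\phi_x(s,\cdot)$ depends only on $\eta|_{\Lambda_x}$. We write $|\phi_x(s)|_\infty:=\max_\eta|\phi_x(s,\eta)|$.

\begin{lem}[Main replacement]\label{l:repl}
Let $\eta_0$ be deterministic, let $u$ solve \eqref{ode} with any $u_0\in[0,1]^V$, and put $I_0:=(\eta_0-u_0)\cdot G(\eta_0-u_0)$. For every $R\ge\max\{1,\bar c\}$ the process can be constructed together with a filtration $(\cG_t)$ with the following properties. Let $\mu_t$ be the law of $\eta_t$ given $\cG_t$, let $p_t$ be its mean, and let
\[
\Xi_t(x):=\sum_{\{y,z\}\subset\Lambda_x,\ y\ne z}|\Cov_{\mu_t}(\eta(y),\eta(z))|.
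\]
Then, for every local family and all $t\le T$,
\begin{gather}
\E\Big|\int_0^t\sum_x\big[\phi_x(s,\eta_s)-\mu_s(\phi_x(s,\cdot))\big]ds\Big|^2\le\frac4R\int_0^t\sum_x|\phi_x(s)|_\infty^2\,ds,\label{r:obs}\\
\Var_{\mu_t}\Big(\sum_x\phi_x(t,\cdot)\Big)\le C\sum_x|\phi_x(t)|_\infty^2,\label{r:var}\\
|\mu_t(\phi_x(t,\cdot))-\phi_x(t,p_t)|\le C|\phi_x(t)|_\infty\,\Xi_t(x).\label{r:prod}
\end{gather}
Moreover,
\begin{gather}
\E\int_0^T\sum_{\{x,y\}}\kappa_{xy}(p_t(x)-p_t(y))^2\,dt\le CRn,\label{r:en}\\
\E\int_0^T|\Xi_t|_1\,dt\le CRn\gamma,\qquad
\int_0^T\max_x\E\,\Xi_t(x)\,dt\le CRn\int_0^T\max_{x,y}P_t(x,y)^2\,dt,\label{r:cov}\\
\E\int_0^T\big(|p_t-u_t|^2+|\mu_t(g)-g(u_t)|^2\big)dt\le C(Rn\gamma+I_0).\label{r:mean}
\end{gather}
\end{lem}

We prove it in Section \ref{s:repl}. On the gasket $n\gamma\le C$, so for fixed $R$ the unnormalized sums in \eqref{r:mean} are of order $1+I_0$.

\subsection{The stochastic error}

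In the general setting, $M_t:=\eta_t-\eta_0-\int_0^t(A\eta_s+\alpha+g(\eta_s))\,ds$ is an $\R^V$-valued martingale. For $f\in\R^V$, its predictable bracket satisfies
\begin{align}
\frac d{dt}\lrang{f\cdot M}_t={}&\sum_{\{x,y\}}\kappa_{xy}(\eta_t(x)-\eta_t(y))^2(f(x)-f(y))^2\notag\\
&+\sum_x\big[\alpha(x)(1-\eta_t(x))+\beta(x)\eta_t(x)+c_x(\eta_t)\big]f(x)^2\ \le\ f\cdot(\bar c-A)f.\label{qv}
\end{align}
On the gasket we put $y_t:=h^{-1/2}(\eta_t-u_t)$ and $k_t:=h^{-1/2}(g(\eta_t)-g(u_t))$. Then $I_0=\|y_0\|_{-1}^2$ and
\begin{equation}\label{sde}
dy_t=(Ay_t+k_t)\,dt+h^{-1/2}dM_t.
\end{equation}

\begin{lem}\label{l:stoch}
For deterministic $\eta_0$,
\[
\E\int_0^T\|k_t\|_{-7/8}^2\,dt+\E\sup_{t\le T}\|y_t-P_ty_0\|_{-7/8}^2\le C\big(1+\|y_0\|_{-1}^2\big).
\]
\end{lem}

\begin{proof}
We use Lemma \ref{l:repl} with $R=\max\{1,\bar c\}$ and split
\[
k_t=h^{-1/2}(g(\eta_t)-\mu_t(g))+h^{-1/2}(\mu_t(g)-g(u_t)).
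\]
Since $|h^{1/2}f_j|=1$, \eqref{r:var} shows that each coefficient of the first term in the basis $(f_j)$ has second moment at most $C$. By Lemma \ref{l:heat}, its $\|\cdot\|_{-7/8}$ norm has bounded second moment. The second term is bounded in $\|\cdot\|_0$ by \eqref{r:mean}. This proves the bound on $k$, and hence that on $\int_0^tP_{t-s}k_s\,ds$.

It remains to bound the stochastic convolution, whose coefficients are
\[
Z_t^j:=\int_0^t\mathrm e^{-\lambda_j(t-s)}\,dM_s^j,\qquad M^j:=h^{1/2}f_j\cdot M.
\]
The jumps of $M^j$ are at most $2$, and its bracket grows at rate at most $\bar c+\lambda_j$. Cover $[0,T]$ by $\lceil T(1+\lambda_j)\rceil$ consecutive intervals of length $1/(1+\lambda_j)$. Let $m_i$ be the largest deviation of $M^j$ on the $i$th interval from its value at the left end. Burkholder's inequality \cite{Bur} bounds $\E m_i^{16}$ by a constant times the eighth moment of the bracket increment plus the sixteenth moment of the largest jump. Hence $\E m_i^{16}\le C$.

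By integration by parts, the $i$th interval contributes at most $2m_i$ to $Z^j$, and after that interval its contribution decays at rate $\lambda_j$. If $\lambda_j\le1$ there are boundedly many intervals, and otherwise the contributions form a geometric series. So $\sup_t|Z_t^j|\le C\max_im_i$, which gives $\E\sup_t|Z_t^j|^2\le C(1+\lambda_j)^{1/8}$. We multiply by $(1+\lambda_j)^{-7/8}$, sum over $j$ and apply Lemma \ref{l:heat}.
\end{proof}

\subsection{The discretization error}

The reaction term $g_x$ depends on the shape at $x$. We first show that the shapes are equidistributed with an error much smaller than $3^{-N/2}$.

\begin{lem}\label{l:shape}
Let $\sigma_S:=h\sum_{x\in V_N^0:\,S_x=S}\delta_x-\omega_Sm$. Then $\|\sigma_S\|_{\cF^*}\le C5^{-N/2}$. Moreover, for $\phi\in\cF$ with $0\le\phi\le1$,
\begin{equation}\label{consist}
\big\|g(\phi|_{V_N})-\ov{\Phi(\phi)}\big\|_{-1}\le C5^{-N/2}(1+\cE(\phi))^{1/2}.
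\end{equation}
\end{lem}

\begin{proof}
Let $n_j$ count the sites of $V_j$ with shape $S$ at distance more than $L_0$ from $V_0$. By self-similarity, $n_{j+1}=3n_j+O(1)$. Hence $n_j=\frac32\omega_S3^j+O(1)$.

Assign each $x\in V_N^0$ to one word $w(x)$ of length $N$ with $x\in K_{w(x)}$. For $|v|\le N$ let
\[
s_v:=h\,\big|\{x:S_x=S,\ w(x)\text{ begins with }v\}\big|-\omega_S3^{-|v|}.
\]
The count equals $n_{N-|v|}+O(1)$, so $|s_v|\le Ch$. Also $s_v=\sum_is_{vi}$ for $|v|<N$. Let $F\in\cF$ have the mean $F_v$ on $K_v$. Up to an error $Ch\sum_{|w|=N}\osc_{K_w}F$, the number $\sigma_S(F)$ equals
\[
\sum_{|w|=N}s_wF_w=s_\emptyset F_\emptyset+\sum_{|v|<N}\sum_{i=0}^2s_{vi}(F_{vi}-F_v).
\]
By \eqref{osc}, $\sum_{|v|=k}\osc_{K_v}F\le C(3/\sqrt5)^k\|F\|_\cF$. Summing over $k\le N$ gives the first claim.

For $x\in V_N^0$ we have $|g_x(\phi)-\Phi_{S_x}(\phi(x))|\le C\max_{y\in\Lambda_x}|\phi(y)-\phi(x)|$. The squared $\|\cdot\|_0$ norm of this error is at most $C5^{-N}\cE(\phi)$. What remains of the function in \eqref{consist}, paired with $f:V_N\to\R$, is $\sum_S\sigma_S(\Phi_S(\phi)\tilde f)$. We conclude from $\|\Phi_S(\phi)\tilde f\|_\cF\le C(1+\cE(\phi))^{1/2}\|f\|_1$.
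\end{proof}

\begin{lem}\label{l:disc}
Uniformly in $\rho_\circ$,
\[
\sup_{t\le T}\|[u_t]-\rho_t^N\|_{\cH^*}=o(3^{-N/2}),\qquad\int_0^T\big|u_t-\rho_t^N|_{V_N}\big|_\infty^2\,dt\to0.
\]
\end{lem}

\begin{proof}
We use an $H^{-1}$ energy estimate, in the spirit of \cite{Jar09}. Let $z:=u-\ov{\rho^N}$ and $\zeta:=u-\rho^N|_{V_N}$. Testing \eqref{weak} with $N$-harmonic functions gives the exact identity $\partial_t\ov{\rho^N}=A(\rho^N|_{V_N})+\alpha+\ov{\Phi(\rho^N)}$. Since $GA=G-1$,
\[
\frac12\frac d{dt}\|z\|_{-1}^2=-\lrang{z,\zeta}_N+\big\langle Gz,\ \zeta+g(u)-\ov{\Phi(\rho^N)}\big\rangle_N.
\]
At $x\in V_N^0$, the value $\ov{\rho^N}(x)$ is an average of $\rho^N$ over the two $N$-cells at $x$. By \eqref{osc}, the part of $z-\zeta$ on $V_N^0$ therefore has squared $\|\cdot\|_0$ norm at most $C5^{-N}\cE(\rho^N)$. On $V_0$ we use $|z-\zeta|\le1$. With \eqref{consist}, $\|g(u)-g(\rho^N|_{V_N})\|_0\le C\|\zeta\|_0$ and Young's inequality, we get
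\[
\frac d{dt}\|z\|_{-1}^2+\|\zeta\|_0^2\le C\|z\|_{-1}^2+C5^{-N}(1+\cE(\rho^N))+Ch|\zeta|_\infty.
\]
As $z_0=0$, Gronwall's inequality and \eqref{energy} yield
\begin{equation}\label{twopass}
\sup_t\|z_t\|_{-1}^2+\int_0^T\|\zeta_t\|_0^2\,dt\le C5^{-N}+Ch\int_0^T|\zeta_t|_\infty\,dt.
\end{equation}
In particular $\int_0^T\|\zeta_t\|_0^2\,dt\to0$. Pairing \eqref{ode} with $u-\varrho$ shows that $\int_0^T\cE_N(u_t)\,dt\le C$, and so $\int_0^T\cE_N(\zeta_t)\,dt\le C$. Now \eqref{sob} for $\tilde\zeta$, with $N\to\infty$ and then $k\to\infty$, gives $\int_0^T|\zeta_t|_\infty^2\,dt\to0$. Hence the right-hand side of \eqref{twopass} is $o(3^{-N})$, and we conclude by \eqref{dual} and \eqref{avg}.
\end{proof}

\subsection{The boundary error}

\begin{lem}\label{l:bdry}
Uniformly in $\rho_\circ$,
\[
\sup_{t\le T}\|\rho_t^N-\rho_t\|_{\cH^*}^2+\int_0^T\|\rho_t^N-\rho_t\|_{L^2}^2\,dt\le C\theta_b^{2N}.
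\]
\end{lem}

\begin{proof}
Let $z:=\rho^N-\rho$, which vanishes if $b=\frac53$. If $b>\frac53$, then $r_N=\theta_b^N\lambda$, and
\[
\frac12\frac d{dt}\|z\|_{L^2}^2+\frac23\cE(z)\le C\|z\|_{L^2}^2+C\theta_b^N\|z\|_\cF.
\]
The claim follows from the inequalities of Young and Gronwall.

Let $b<\frac53$, so that $r_N=\theta_b^{-N}\lambda$. We first bound the boundary flux of $\rho^N$. The harmonic function $\tilde\varrho$ satisfies $\cE(\tilde\varrho,f)=-\sum_ar_N(a)(\varrho(a)-\rho_B(a))f(a)$ for all $f\in\cF$. Taking $f=\chi_a^0$ gives $r_N(a)|\varrho(a)-\rho_B(a)|\le2$. Let $U_t$ be the positivity preserving semigroup of the Dirichlet form $\cQ:=\cQ^{r_N}$. By Duhamel's formula,
\[
|\rho_t^N-\tilde\varrho|\le U_t1+C\int_0^tU_s1\,ds.
\]
Let $\phi_k:=\sum_{x\in V_k\setminus V_0}\chi_x^k$ for $k\ge1$. Then $\cQ(\phi_k)\le C(\frac53)^k$ and $\|1-\phi_k\|_{L^2}^2\le C3^{-k}$. By the spectral theorem, and with $5^{-k}\asymp t$,
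\[
\frac23\sum_ar_N(a)U_t1(a)=\cQ(U_t1,1)=\cQ(U_{t/2}1)\le2\cQ(\phi_k)+\frac2t\|1-\phi_k\|_{L^2}^2\le Ct^{\fd-1}.
\]
Hence $|z_t(a)|=|\rho_t^N(a)-\rho_B(a)|\le C\theta_b^Nt^{\fd-1}$ for a.e.\ $t$. This is square integrable in $t$, because $\fd>\frac12$.

Now let $\phi_t\in\cF_0$ solve $\cE(\phi_t,f)=\int z_tf\,dm$ for all $f\in\cF_0$. Then $\|z\|_{\cH^*}^2\le\cE(\phi)$ and $\|\phi\|_{L^2}^2\le C\cE(\phi)$. Since $\Pi_0z$ is harmonic,
\[
\cE(z,\phi)=\cE(z-\Pi_0z,\phi)=\int z(z-\Pi_0z)\,dm\ge\frac12\|z\|_{L^2}^2-\frac12\max_az(a)^2.
\]
Testing the difference of the two equations with $\phi$ gives
\[
\frac d{dt}\cE(\phi)+\frac13\|z\|_{L^2}^2\le C\cE(\phi)+C\max_az(a)^2,
\]
and Gronwall's inequality completes the proof.
\end{proof}

By \eqref{sob} and \eqref{energy}, Lemmas \ref{l:disc} and \ref{l:bdry} also give
\begin{equation}\label{unif}
\int_0^T\Big(\|\rho_t^N-\rho_t\|_\infty^2+\big|u_t-\rho_t|_{V_N}\big|_\infty^2\Big)dt\to0.
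\end{equation}

\subsection{Conclusion}

We have $\|\pi_t^N-[\eta_t]\|_{\cF^*}\le C3^{-N}$. Hence \eqref{dual} and \eqref{avg} give
\begin{equation}\label{init}
h^{1/2}\|y_0\|_{-1}\le C\|\pi_0^N-\rho_\circ\|_{\cF^*}+C5^{-N/2}.
\end{equation}
We condition on $\eta_0$ and apply Lemma \ref{l:stoch}, noting that $P_t$ contracts $\|\cdot\|_{-1}$. Together with \eqref{dual} and Lemma \ref{l:disc}, this yields
\begin{equation}\label{robinrate}
\E\Big[\sup_{t\le T}\|\pi_t^N-\rho_t^N\|_{\cH^*}^2\Big]^{1/2}\le C\big(\Err_N^\circ+3^{-N/2}\big).
\end{equation}
Theorem \ref{t:rate} follows from this and Lemma \ref{l:bdry}. \qed

\section{Replacement of the Glauber term}\label{s:repl}

In this section we prove Lemma \ref{l:repl} and deduce a Boltzmann--Gibbs principle. We work in the general setting of Section \ref{s:setting}.

\subsection{Preparation: strongly Rayleigh measures}

A probability measure $\mu$ on $\{0,1\}^V$ is \emph{strongly Rayleigh} (SR) if $\sum_\eta\mu(\eta)\prod_xz_x^{\eta(x)}\ne0$ whenever all $z_x$ have positive imaginary part. Product measures, and in particular point masses, are SR. We use the following results of \cite{BBL}.
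\begin{enumerate}
\item[(SR1)] The SR property is preserved by products, marginals, weak limits, and conditioning on the value of a coordinate.
\item[(SR2)] It is preserved by exchanging two coordinates with any given probability \cite[Theorem 4.20]{BBL}.
\item[(SR3)] Under an SR measure, increasing functions of disjoint sets of coordinates have nonpositive covariance \cite[Theorem 4.9]{BBL}.
\item[(SR4)] Every SR measure is a marginal of an SR measure on a larger set with a deterministic number of particles \cite[Theorem 4.2]{BBL}.
\end{enumerate}
Resampling a coordinate with some probability amounts to adding an independent coordinate, applying (SR2) and discarding that coordinate. By Trotter's formula, the semigroup of $L^0$ therefore preserves the SR property; see also \cite{Wag}.

Part (ii) of the next lemma is a form of Newman's covariance inequality \cite{New}.

\begin{lem}\label{l:SR}
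Let $\mu$ be SR, with mean $p$ and covariance matrix $\Sigma$.
\begin{enumerate}
\item[(i)] $\Sigma(x,y)\le0$ for $x\ne y$, and $\sum_y|\Sigma(x,y)|\le2\Sigma(x,x)\le\frac12$.
\item[(ii)] If $F$ and $F'$ depend on disjoint sets $I$ and $I'$ of coordinates, then
\[
|\Cov_\mu(F,F')|\le4|F|_\infty|F'|_\infty\sum_{x\in I,\,y\in I'}|\Sigma(x,y)|.
\]
\item[(iii)] If $F$ depends only on $\eta|_{\Lambda_x}$, then $|\mu(F)-F(p)|\le C|F|_\infty\sum_{y,z\in\Lambda_x,\,y\ne z}|\Sigma(y,z)|$.
\item[(iv)] Let $J^x:=E_\mu[\eta\mid\eta|_{\Lambda_x}]-p$. Then $|J^x|_1\le2\ell$ almost surely, and for all $f\in\R^V$
\[
\sum_xE_\mu[(f\cdot J^x)^2]\le C|f|^2.
\]
\end{enumerate}
\end{lem}

\begin{proof}
(i) The sign follows from (SR3). For the measure in (SR4), each row of the covariance matrix sums to zero and its off-diagonal entries are nonpositive. Hence $\sum_{y\in V\setminus\{x\}}|\Sigma(x,y)|\le\Sigma(x,x)$.

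(ii) Let $H:=2|F|_\infty\sum_{x\in I}\eta(x)$, and define $H'$ likewise. The functions $H\pm F$ and $H'\pm F'$ are increasing. Adding the two inequalities $\Cov(H\pm F,H'\pm F')\le0$ gives $\Cov(F,F')\le-\Cov(H,H')$. The same holds with $-F$ in place of $F$.

(iii) The indicator of a pattern on $\Lambda_x$ is a product of one-site functions. We split off its factors one at a time by (ii), and sum over the at most $2^\ell$ patterns.

(iv) Conditioning on one nondegenerate coordinate $\eta(z)$ shifts the mean by the vector $(\eta(z)-p(z))\Sigma(z,\cdot)/\Sigma(z,z)$. By (i), its $\ell^1$ norm is at most $2$. The conditioned measure is again SR, so we can iterate, and $|J^x|_1\le2\ell$.

If $y\in\Lambda_x$, then $E_\mu|J^x(y)|=2\Sigma(y,y)$. If $y\notin\Lambda_x$, then $E_\mu|J^x(y)|=\Cov_\mu(\operatorname{sgn}J^x(y),\eta(y))$, and (ii) applies. In both cases $E_\mu|J^x(y)|\le4\sum_{z\in\Lambda_x}|\Sigma(z,y)|$. By Cauchy--Schwarz and (i),
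\[
\sum_xE_\mu[(f\cdot J^x)^2]\le2\ell\sum_yf(y)^2\sum_xE_\mu|J^x(y)|\le4\ell^2|f|^2.\qedhere
\]
\end{proof}

\subsection{Proof of Lemma \ref{l:repl}}

\textbf{Step 1}: The conditional law is SR. Attach to each site an independent Poisson clock of rate $R$. Between rings, let $\eta$ evolve according to $L^0$. When the clock at $x$ rings, record $\eta|_{\Lambda_x}$, flip $\eta(x)$ with probability $c_x(\eta)/R$, and record whether the flip occurred. The resulting process has the generator $L$. Let $\cG_t$ be generated by the rings and the records up to time $t$.

The clocks do not depend on the configuration. Given the rings, the records are therefore observations of a hidden Markov chain, and Bayes' rule describes $\mu_t$ as follows. Between rings it evolves by the semigroup of $L^0$. At a ring at $x$, the recorded pattern is distributed according to $\mu_{t-}$, and the measure is conditioned on this pattern. The flip probability is a function of the pattern, so the outcome of the flip carries no further information. It only changes the coordinate $x$, which is now deterministic.

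All these operations preserve the SR property, and $\mu_0$ is a point mass. Hence $\mu_t$ is SR for all $t$, almost surely.

Now \eqref{r:prod} follows from Lemma \ref{l:SR}(iii). For \eqref{r:var}, note that $\Lambda_x$ meets at most $\ell^2$ sets $\Lambda_y$, and apply Lemma \ref{l:SR}(i)--(ii) to the other $y$. This shows that $|\Cov_{\mu_t}(\phi_x,\phi_y)|\le b_{xy}|\phi_x|_\infty|\phi_y|_\infty$ for a symmetric matrix $(b_{xy})$ with row sums at most $C$. Schur's test gives \eqref{r:var}.

\medskip\noindent
\textbf{Step 2}: Proof of \eqref{r:obs}. Sum $R^{-1}\phi_x(s,\eta_{s-})$ over all rings $(s,x)$ with $s\le t$. This process is adapted to $(\cG_t)$. Its compensator in the full filtration is $\int_0^t\sum_x\phi_x(s,\eta_s)\,ds$. Its compensator in $(\cG_t)$ is $\int_0^t\sum_x\mu_s(\phi_x(s,\cdot))\,ds$. Each of the two compensated processes has second moment at most $R^{-1}\int_0^t\sum_x|\phi_x(s)|_\infty^2\,ds$. Subtracting them gives \eqref{r:obs}.

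\medskip\noindent
\textbf{Step 3}: The conditional mean, and \eqref{r:en}. Between rings, $\partial_tp=Ap+\alpha$. At a ring at $x$, the vector $p$ jumps by $J^x$, computed from $\mu_{t-}$, and by a further $\pm\bone_{\{x\}}$ if a flip occurs. Since $J^x$ is centered,
\begin{equation}\label{filter}
dp_t=(Ap_t+\alpha+\mu_t(g))\,dt+d\hat M_t,
\end{equation}
where the $(\cG_t)$-martingale $\hat M$ is the compensated sum of the jumps. By Lemma \ref{l:SR}(iv),
\begin{equation}\label{filterqv}
\frac d{dt}\lrang{f\cdot\hat M}_t\le CR|f|^2.
\end{equation}

Consider $|p_t-\varrho|^2\in[0,n]$. Between rings, its derivative is $2(p-\varrho)\cdot A(p-\varrho)$. Each ring changes it by at most $2(2\ell+1)$, and rings occur at total rate $Rn$. Hence $\E\int_0^T(p_t-\varrho)\cdot(-A)(p_t-\varrho)\,dt\le CRn$. Adding the contribution $nE_\varrho$ of $\varrho$ gives \eqref{r:en}.

\medskip\noindent
\textbf{Step 4}: The conditional covariances, and \eqref{r:cov}. For a pair $e=\{y,z\}$ of distinct sites, let $D_t(e):=-\Cov_{\mu_t}(\eta(y),\eta(z))\ge0$. Let $A^{(2)}$ be the generator, on such pairs, of two stirring particles killed at rate $(\alpha+\beta)(y)+(\alpha+\beta)(z)$. It is symmetric, and we write $P_t^{(2)}$ for its semigroup. Comparing $L^0(\eta(y)\eta(z))$ with $\partial_t(p(y)p(z))$, we find that between rings
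\[
\partial_tD(e)=A^{(2)}D(e)+\kappa_{yz}(p(y)-p(z))^2.
\]
By the law of total covariance, the expected jump of $D(e)$ at a ring at $x$ is $E_{\mu_{t-}}[J^x(y)J^x(z)]$. The flip has no effect, because it acts on a deterministic coordinate. Since $D_0=0$, Duhamel's formula gives
\begin{equation}\label{duh}
\E D_t\le\int_0^tP_{t-s}^{(2)}\Theta_s\,ds,
\end{equation}
where
\[
\Theta_s(e):=\E\Big[\kappa_{yz}(p_s(y)-p_s(z))^2+R\sum_xE_{\mu_s}|J^x(y)J^x(z)|\Big].
\]
By \eqref{r:en} and $|J^x|_1\le2\ell$,
\begin{equation}\label{source}
\int_0^T\sum_e\Theta_s(e)\,ds\le CRn.
\end{equation}

Next, $P_t^{(2)}(e',e)$ is the probability that both sites of $e$ are occupied at time $t$, for the stirring process with deaths at rate $\alpha+\beta$ and no births, started from $e'=\{y',z'\}$. The law of that process is SR. Hence
\begin{equation}\label{pair}
P_t^{(2)}(e',\{y,z\})\le q(y)q(z),\qquad q:=P_t(y',\cdot)+P_t(z',\cdot).
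\end{equation}
In particular $\max P_t^{(2)}\le4(\max P_t)^2$. With \eqref{duh} and \eqref{source}, this gives the second bound in \eqref{r:cov}.

For the first bound, let $B$ attain the minimum in the definition of $\gamma$. Consider the pairs that are contained in some $\Lambda_x$. Each site lies in at most $\ell^2$ of them, and each of them lies in at most $\ell$ sets $\Lambda_x$. Since $D\le\frac14$, the pairs that meet $B$ contribute at most $C|B|\le Cn\gamma$. Let $\cN$ be the set of the remaining ones. For $e'=\{y',z'\}\in\cN$, \eqref{pair} gives
\[
P_t^{(2)}(e',\cN)\le C|q|^2\le C\big(P_{2t}(y',y')+P_{2t}(z',z')\big).
\]
As $\int_0^TP_{2t}(y,y)\,dt\le CG(y,y)$ and $y',z'\notin B$, we obtain $\int_0^TP_t^{(2)}(e',\cN)\,dt\le C\gamma$. By the strong Markov property at the hitting time of $\cN$, the same bound holds for every starting pair $e'$. Now \eqref{duh}, the symmetry of $P^{(2)}$ and \eqref{source} give $\int_0^T\sum_{e\in\cN}\E D_t(e)\,dt\le CRn\gamma$.

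\medskip\noindent
\textbf{Step 5}: Proof of \eqref{r:mean}. Let $\epsilon_t:=\mu_t(g)-g(p_t)$. Its entries are bounded by $2\bar c$, so \eqref{r:prod} and \eqref{r:cov} give $\E\int_0^T|\epsilon_t|^2dt\le CRn\gamma$. By \eqref{filter},
\[
p_t-u_t=P_t(\eta_0-u_0)+\int_0^tP_{t-s}\big(g(p_s)-g(u_s)+\epsilon_s\big)\,ds+\int_0^tP_{t-s}\,d\hat M_s.
\]
The first term satisfies $\int_0^T|P_t(\eta_0-u_0)|^2dt\le CI_0$. By \eqref{filterqv} and \eqref{kyfan}, the last term has mean square at most
\[
CR\int_0^T\tr P_{2s}\,ds\le CR\tr G\le CRn\gamma.
\]
The Jacobian $Dg$ has bounded absolute row and column sums, so $|g(p)-g(u)|\le C|p-u|$. Gronwall's inequality, applied to $t\mapsto\E\int_0^t|p_s-u_s|^2ds$, gives the bound on $p-u$. The bound on $\mu_t(g)-g(u_t)=\epsilon_t+g(p_t)-g(u_t)$ follows. \qed

\subsection{The Boltzmann--Gibbs principle}

For $t\le T$ and $f\in\R^V$, consider the discrete backward equation
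\begin{equation}\label{dback}
-\partial_s\psi_s=A\psi_s+Dg(u_s)^\top\psi_s,\qquad\psi_t=f.
\end{equation}
Since $P_t$ is a contraction for $|\cdot|_\infty$, Gronwall's inequality gives $|\psi_s|_\infty\le C|f|_\infty$.

\begin{prop}\label{p:BG}
In the setting of Lemma \ref{l:repl}, for every $R\ge\max\{1,\bar c\}$,
\[
\E\Big|f\cdot(\eta_t-u_t)-\psi_0\cdot(\eta_0-u_0)-\int_0^t\psi_s\cdot dM_s\Big|\le C|f|_\infty\Big(\sqrt{\frac nR}+Rn\gamma+I_0\Big).
\]
\end{prop}

\begin{proof}
By the product rule, the expression inside the absolute value equals $\int_0^t\sum_x\phi_x(s,\eta_s)\,ds$ for the local family
\[
\phi_x(s,\eta):=\psi_s(x)\big[g_x(\eta)-g_x(u_s)-\nabla g_x(u_s)\cdot(\eta-u_s)\big].
\]
We replace $\phi_x(s,\eta_s)$ by $\mu_s(\phi_x(s,\cdot))$ using \eqref{r:obs}, and then by $\phi_x(s,p_s)$ using \eqref{r:prod} and \eqref{r:cov}. By Taylor's theorem, $\sum_x|\phi_x(s,p_s)|\le C|f|_\infty|p_s-u_s|^2$. We conclude by \eqref{r:mean}.
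\end{proof}

The left-hand side does not depend on $R$. Hence it is $o(\sqrt n)$ whenever $\sqrt n\,\gamma\to0$ and $I_0=o(\sqrt n)$. On the diffusively scaled torus, the first condition holds in dimension at most three, which is the range in \cite{JM,LS}.

\section{Fluctuations and lower bounds}\label{s:fluct}

We return to the gasket and prove Theorems \ref{t:clt} and \ref{t:opt}. In Sections \ref{s:loc}--\ref{s:mg}, the initial configurations are deterministic and
\begin{equation}\label{bdd}
\sup_N\|y_0\|_{-1}<\infty.
\end{equation}

\subsection{Preparation: local equilibrium}\label{s:loc}

The bracket of the martingale involves the energy measure, which is singular with respect to $m$. We therefore need local equilibrium with arbitrary summable weights.

\begin{lem}\label{l:loc}
Consider local families, one for each $N$, with $\sup_{N,s}\sum_x|\phi_x(s)|_\infty<\infty$. For $t\le T$,
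\[
\E\Big|\int_0^t\sum_x\big(\phi_x(s,\eta_s)-E_{\nu_{\rho_s(x)}}[\phi_x(s,\cdot)]\big)ds\Big|\to0.
\]
\end{lem}

\begin{proof}
Fix $R$. By \eqref{r:obs}, replacing $\phi_x(s,\eta_s)$ by $\mu_s(\phi_x(s,\cdot))$ costs at most $CR^{-1/2}$. By \eqref{r:prod}, \eqref{r:cov}, Lemma \ref{l:heat} and $2\fd>1$, replacing this by $\phi_x(s,p_s)$ costs at most
\[
CRn\int_0^T\min\{1,(5^Ns)^{-2\fd}\}\,ds\le CR\Big(\frac35\Big)^N.
\]
By \eqref{r:mean} and \eqref{r:en}, $\E\int_0^T\|p_s-u_s\|_0^2\,ds\le CRh$ and $\E\int_0^T\cE_N(p_s-u_s)\,ds\le CR$. Hence $\E\int_0^T|p_s-u_s|_\infty^2\,ds\to0$ by \eqref{sob}. In view of \eqref{unif}, we may replace $p_s$ by $\rho_s|_{V_N}$. Finally, $\max_{y\in\Lambda_x}|\rho_s(y)-\rho_s(x)|^2\le C(\frac35)^N\cE(\rho_s)$. We let $N\to\infty$ and then $R\to\infty$.
\end{proof}

\subsection{Convergence of the test functions}

\begin{lem}\label{l:test}
Let $t\le T$ and $f\in\cH$. Let $\psi^N$ solve \eqref{dback} with terminal value $f|_{V_N}$, and let $\psi=\psi^{t,f}$. Then $\sup_{N,s}\|\psi_s^N\|_1<\infty$. The extensions $\tilde\psi^N$ converge to $\psi$ uniformly on $[0,t]\times K$, weakly in $\cF$ for each $s$, and strongly in $L^2(0,t;\cF)$. If $b\ne\frac53$, then $\int_0^t\sum_ar_N(a)\psi_s^N(a)^2\,ds\to0$.
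\end{lem}

\begin{proof}
The term $Dg(u)^\top\psi^N$ is uniformly bounded, and so is $\|f|_{V_N}\|_1$. Pairing \eqref{dback} with $\partial_s\psi^N$ therefore gives
\[
\sup_s\|\psi_s^N\|_1^2+\int_0^t\|\partial_s\psi_s^N\|_0^2\,ds\le C.
\]
By \eqref{osc} and \eqref{sob}, the functions $\tilde\psi^N$ are equicontinuous on $[0,t]\times K$. Along a subsequence they converge uniformly, and hence weakly in $\cF$ for each $s$. The limit lies in $\cH$ for each $s$, because $r_N(a)\psi_s^N(a)^2\le C$.

Suppose that $\phi^N\to\phi$ and $\hat\phi^N\to\hat\phi$ uniformly on $[0,t]\times K$, with continuous limits. We have $\sum_y\partial_yg_x=\Phi_{S_x}'$ on constant profiles for $x\in V_N^0$, and $\sigma_S\to0$ weakly. Hence \eqref{unif} gives, for all $s\le t$,
\begin{equation}\label{linlim}
\int_s^t\lrang{\phi_\tau^N,Dg(u_\tau)\hat\phi_\tau^N}_N\,d\tau\to\int_s^t\int_K\Phi'(\rho_\tau)\phi_\tau\hat\phi_\tau\,dm\,d\tau.
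\end{equation}
We test \eqref{dback} with $\phi|_{V_N}$ for $\phi\in\cH$ and use $\cE_N(\psi^N,\phi)=\cE(\tilde\psi^N,\phi)$. This shows that the limit solves \eqref{back}. By uniqueness, the whole sequence converges to $\psi$.

Finally, we pass to the limit in the energy identity
\[
\|\psi_0^N\|_0^2+2\int_0^t\cQ^{r_N}(\tilde\psi_s^N)\,ds=\|f|_{V_N}\|_0^2+2\int_0^t\lrang{\psi_s^N,Dg(u_s)\psi_s^N}_N\,ds
\]
using \eqref{linlim}, and compare with the energy identity of \eqref{back}. This gives $\int_0^t\cQ^{r_N}(\tilde\psi_s^N)\,ds\to\int_0^t\cQ^{r_*}(\psi_s)\,ds$. If $b\ge\frac53$, the boundary terms converge by the uniform convergence. If $b<\frac53$, they tend to zero by the lower semicontinuity of $\cE$. In both cases $\int_0^t\cE(\tilde\psi_s^N)\,ds\to\int_0^t\cE(\psi_s)\,ds$, which upgrades the weak convergence to strong convergence.
\end{proof}

\subsection{The associated martingale}\label{s:mg}

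\begin{prop}\label{p:fdd}
Let $t_i\le T$ and $f^i\in\cH$ be finitely many times and test functions. Let $\psi^{N,i}$ be the corresponding solutions of \eqref{dback}. Under \eqref{bdd}, the random variables
\[
\lrang{y_{t_i},f^i}_N-\lrang{y_0,\psi_0^{N,i}}_N
\]
converge jointly in law to $X_{t_i}(f^i)$.
\end{prop}

\begin{proof}
By linearity it suffices to treat their sum. Put $\psi_s^N:=\sum_i\psi_s^{N,i}\bone_{\{s\le t_i\}}$, and define $\psi_s$ in the same way from the $\psi^{t_i,f^i}$. By Proposition \ref{p:BG}, the sum differs from the value at time $T$ of
\[
\mathcal M_t^N:=h^{1/2}\int_0^t\psi_s^N\cdot dM_s
\]
by at most $C(R^{-1/2}+h^{1/2}R)$ in $L^1$. This vanishes for $R=h^{-1/3}$.

The jumps of $\mathcal M^N$ are $O(h^{1/2})$. By \eqref{qv}, the derivative of its bracket is
\begin{align*}
&\frac23\Big(\frac53\Big)^N\sum_{\{x,y\}\in E_N}(\eta_s(x)-\eta_s(y))^2(\psi_s^N(x)-\psi_s^N(y))^2+h\sum_{x\in V_N^0}c_x(\eta_s)\psi_s^N(x)^2\\
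&\quad+\frac23\sum_ar_N(a)\big[\rho_B(a)(1-\eta_s(a))+(1-\rho_B(a))\eta_s(a)\big]\psi_s^N(a)^2.
\end{align*}
We split each edge term equally between its two ends. The result is the sum of a local family with $\sum_x|\phi_x(s)|_\infty\le C\|\psi_s^N\|_1^2\le C$, so Lemma \ref{l:loc} applies.

It replaces the first term by $\frac43\int\rho_s(1-\rho_s)\,d\Gamma_N(\tilde\psi_s^N)$. By the strong convergence in Lemma \ref{l:test}, we may further replace $\tilde\psi_s^N$ by $\psi_s$, and then $\Gamma_N(\psi_s)\to\Gamma(\psi_s)$ weakly. The second term leads to $\int\Psi(\rho_s)\psi_s^2\,dm$, by Lemma \ref{l:shape}. The third leads to the boundary part of $\fq_s$, by Lemma \ref{l:test}. Hence $\lrang{\mathcal M^N}_t\to\int_0^t\fq_s(\psi_s)\,ds$ in probability for each $t$.

Martingales that start at zero, whose jumps vanish uniformly and whose brackets converge to a continuous deterministic function, converge to the Gaussian martingale with that bracket \cite[Section VIII.3]{JS}. This proves the claim.
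\end{proof}

\subsection{Proof of Theorem \ref{t:clt}}

By Skorokhod's representation, conditioning on $\eta_0$ and dominated convergence, we may assume that the initial configurations are deterministic and that $Y_0^N\to Y_0$ in $\cF^*$. By \eqref{avg} and \eqref{dual}, $[y_0]\to Y_0$ in $\cF^*$ and \eqref{bdd} holds. By Lemma \ref{l:disc} and $h|V_N|\to1$, it suffices to prove the convergence of $[y_t]$.

Since $[y_0]$ converges strongly and $\tilde\psi_0^{N,i}$ converges weakly, $\lrang{y_0,\psi_0^{N,i}}_N\to Y_0(\psi_0^{t_i,f^i})$. Proposition \ref{p:fdd} thus identifies the finite-dimensional distributions. It remains to prove tightness with continuous limit points. For $H\ge1$, let $Q_H$ be the projection onto the span of the $f_j$ with $\lambda_j>H$.

\medskip\noindent
\textbf{Step 1}: High modes. By Lemma \ref{l:stoch}, $\E\sup_t\|Q_H(y_t-P_ty_0)\|_{-1}^2\le CH^{-1/8}$. Moreover,
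\[
\|Q_HP_ty_0\|_{-1}\le\sup\big\{[y_0](\tilde f):f=Q_Hf,\ \|f\|_1\le1\big\}.
\]
These $\tilde f$ satisfy $\|\tilde f\|_\cF\le C$ and $\|\tilde f\|_{L^2}\le H^{-1/2}$. The sequence $[y_0]$ is relatively compact in $\cF^*$, and $L^2$ is dense in $\cF^*$. Hence the supremum tends to zero as $H\to\infty$, uniformly in $N$. By \eqref{dual}, $\sup_t\|[Q_Hy_t]\|_{\cH^*}\to0$ in probability as $H\to\infty$, uniformly in $N$.

\medskip\noindent
\textbf{Step 2}: Low modes. Fix $H$. By Lemma \ref{l:heat}, the number of $j$ with $\lambda_j\le H$ is bounded in $N$. The measures $[f_j]$ have total variation at most $2$, so they lie in a fixed compact subset of $\cH^*$.

By \eqref{sde} and Lemma \ref{l:stoch}, each coefficient $\lrang{y_t,f_j}_N$ is the sum of three terms. The first is a bounded initial value. The second is the time integral of a process whose square has bounded expected integral. The third is the martingale $M^j$, whose bracket is uniformly Lipschitz and whose jumps are at most $2h^{1/2}|f_j|_\infty\le C(hH)^{1/2}$. So these coefficients are tight with continuous limit points \cite[Theorem VI.4.13]{JS}, and the same holds for $[(1-Q_H)y_t]$ in $D([0,T];\cH^*)$.

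Together the two steps give the tightness of $[y_t]$, with continuous limit points. \qed

\subsection{Proof of Theorem \ref{t:opt}}

\begin{lem}\label{l:bias}
Let $b\ne\frac53$ and $d_N:=\sup_{t\le T}\|\rho_t^N-\rho_t\|_{\cH^*}$. If $\rD=\rNe$, then $d_N=0$. Otherwise $\liminf_N\theta_b^{-N}d_N>0$.
\end{lem}

\begin{proof}
If $\rD=\rNe$, this function satisfies \eqref{weak} for every $r$, so $d_N=0$. Conversely, suppose that $d_N=o(\theta_b^N)$ along a subsequence. We show that $\rD=\rNe$.

Let $z:=\rho^N-\rho$. Let $f$ be a finite linear combination of eigenfunctions of the form $(\cE,\cH)$ on $L^2$. Then there is $f^\sharp\in\cH$ with $\cE(f,\phi)=\int f^\sharp\phi\,dm$ for all $\phi\in\cH$. We can write $\Phi(\rho^N)-\Phi(\rho)=jz$ with $j:=\int_0^1\Phi'(\rho+\tau z)\,d\tau$. By \eqref{energy}, $\int_0^T\|j_sf\|_\cF\,ds\le C_f$. So when we subtract the weak forms of $\rho^N$ and $\rho$, the reaction terms contribute $O(d_N)$, as do $\int z_tf\,dm$ and $\int z_sf^\sharp\,dm$.

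If $b>\frac53$, what remains is
\[
\theta_b^N\int_0^t\sum_a\lambda(a)(\rho_s^N(a)-\rho_B(a))f(a)\,ds=O(d_N).
\]
The admissible $f$ are dense in $\cF$, so the vector $f|_{V_0}$ is arbitrary. By \eqref{unif}, $\rho_s|_{V_0}=\rho_B$ for a.e.\ $s$. Thus $\rho=\rNe$ also solves the Dirichlet problem.

If $b<\frac53$, then $\cE(z,f)=\int f^\sharp(z-\Pi_0z)\,dm$, and what remains is
\[
\int_0^t\sum_a(\rho_s^N(a)-\rho_B(a))\,ds\int_Kf^\sharp\chi_a^0\,dm=O(d_N).
\]
The functions $f^\sharp$ are dense in $L^2$, so the vector $(\int f^\sharp\chi_a^0\,dm)_a$ is arbitrary. Since $r_N=\theta_b^{-N}\lambda$, we get $\int_0^tr_N(a)(\rho_s^N(a)-\rho_B(a))\,ds\to0$ for all $a$ and $t$. By \eqref{energy} and \eqref{unif}, $\rho^N\to\rho$ weakly in $L^2(0,T;\cF)$ and strongly in $L^2(0,T;L^2)$. Passing to the limit in \eqref{weak} shows that $\rho=\rD$ also solves the Neumann problem.
\end{proof}

The upper bounds in Theorem \ref{t:opt} follow from \eqref{robinrate} and Lemmas \ref{l:bdry} and \ref{l:bias}.

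For the lower bounds, fix $0\ne f\in\cH$. Since $\Psi>0$, we have $v:=\Var X_T(f)>0$. By \eqref{init} and Markov's inequality, there is a constant $C_0$ such that $\|y_0\|_{-1}\le C_0$ with probability at least $\frac12$. Proposition \ref{p:fdd} applies to every sequence of such initial configurations. Therefore
\[
\Var\big(\lrang{y_T,f}_N\mid\eta_0\big)\ge v/2
\]
for all of them once $N$ is large. It follows that $\Err_N^2\ge c\,\E\Var(\pi_T^N(f)\mid\eta_0)\ge c'3^{-N}$.

This suffices if $\rD=\rNe$ or $\theta_b\le3^{-1/2}$. In the remaining case, \eqref{robinrate} and Lemma \ref{l:bias} give $\Err_N\ge d_N-C3^{-N/2}\ge c\,\theta_b^N$ for large $N$. \qed

\section{The hydrodynamic limit on general graphs}\label{s:gen}

In this section we prove Theorem \ref{t:gen}.

\subsection{The upper bounds}

For (i), we apply Proposition \ref{p:BG} with $R=\max\{1,\bar c\}$ and $I_0=0$. By \eqref{qv} and the energy identity for \eqref{dback},
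\[
\E\Big(\int_0^t\psi_s\cdot dM_s\Big)^2\le\int_0^t\psi_s\cdot(\bar c-A)\psi_s\,ds\le C|f|^2\le Cn.
\]
This proves \eqref{gen}.

For (ii), we may assume $\kappa\ge1$. Let $f=G(x,\cdot)$, so that $f\cdot(1-A)f=f(x)$. For $k\le n$, choose a connected set of $k$ sites that contains $x$. It contains a site $y$ with $f(y)^2\le|f|^2/k$, joined to $x$ by a path of fewer than $k$ edges. By Cauchy--Schwarz along this path,
\[
f(x)^2\le\frac2k|f|^2+\frac{2k}\kappa\,f\cdot(-A)f\le\Big(\frac2k+\frac{2k}\kappa\Big)f(x).
\]
We take $k=\min\{n,\lceil\sqrt\kappa\rceil\}$ and $B=\emptyset$.

\subsection{Necessity of the trace condition}

The sufficiency in (iii) follows from (i) and \eqref{kyfan}. Suppose now that $n^{-1}\tr G\not\to0$. Along a subsequence, a positive proportion of the eigenvalues of $-A$ then stays bounded, so that $n^{-1}\tr P_1\ge\tau$ for some $\tau>0$.

\medskip\noindent
\textbf{Step 1}: Choice of the neighborhoods. For a cyclic permutation $x\mapsto x'$ of $V$, let $e_x:=\{x,x'\}$ and $q:=n^{-1}\sum_xP_1^{(2)}(e_x,e_x)$. Let $F$ be the number of fixed points of the stirring permutation at time $1$, so that $\E F=\tr P_1$. The average of $q$ over all cyclic permutations is
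\[
\frac1{n(n-1)}\sum_{x\ne y}P_1^{(2)}(\{x,y\},\{x,y\})\ge\frac{\E[F(F-1)]}{n^2}\ge\tau^2-\frac1n.
\]
For large $n$ we can therefore fix a cyclic permutation with $q\ge\tau^2/2$.

\medskip\noindent
\textbf{Step 2}: Choice of the rates. For $\e\in(0,1]$ take
\[
c_x(\eta):=(1-\eta(x))(\e+\eta(x')),\qquad\eta_0=0,
\]
so that $\ell=\bar c=2$. The solution $u_t$ is constant in space and satisfies $\partial_tu=\e+(1-\e)u-u^2$. In particular $u_t\le2\e$ for $t\le1$.

Let $z_t(\{x,y\}):=\E[\eta_t(x)\eta_t(y)]$. The mean density $\bar\eta_t:=n^{-1}\sum_x\E\eta_t(x)$ satisfies $\partial_t\bar\eta=\e+(1-\e)\bar\eta-n^{-1}\sum_xz_t(e_x)$. Hence
\begin{equation}\label{gap}
u_1-\bar\eta_1=\int_0^1\mathrm e^{(1-\e)(1-t)}\Big(\frac1n\sum_xz_t(e_x)-u_t^2\Big)dt.
\end{equation}

\medskip\noindent
\textbf{Step 3}: The correlations. Empty sites are filled at rate at least $\e$, so $\E\eta_t(y)\ge1-\mathrm e^{-\e t}\ge\e t/2$ for $t\le1$. Births at $x$ contribute at least $\E\eta_t(x')-z_t(e_x)$ to $\partial_tz_t(e_x)$, and all other births contribute nonnegative terms. Thus
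\[
\partial_tz\ge(A^{(2)}-1)z+\frac{\e t}2\,\bone_{\{e_x:\,x\in V\}}.
\]
Return probabilities of a symmetric chain decrease in time. So Duhamel's formula gives $z_t(e_x)\ge\frac1{12}\e t^2P_1^{(2)}(e_x,e_x)$ for $t\le1$. Inserting this in \eqref{gap}, we obtain
\[
u_1-\bar\eta_1\ge\frac{\e\tau^2}{72}-12\e^2.
\]
For a small fixed $\e$ the right-hand side is positive and independent of $n$. Hence the left-hand side of \eqref{gen}, with $t=1$ and $f=1$, does not tend to zero. \qed

\begin{thebibliography}{99}

\bibitem{BBL}{\sc J.\ Borcea, P.\ Br\"and\'en and T.\ M.\ Liggett},
{\it Negative dependence and the geometry of polynomials},
J. Amer. Math. Soc., \textbf{22} (2009), 521--567.

\bibitem{Bur}{\sc D.\ L.\ Burkholder},
{\it Distribution function inequalities for martingales},
Ann. Probab., \textbf{1} (1973), 19--42.

\bibitem{CY}{\sc H.\ Chen and S.\ Yang},
{\it Hydrodynamic and dynamical $\Phi^4$ limits of Ising--Kac models with diffusion-based interactions on the Sierpi\'nski gasket},
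arXiv:2610.38982 (2026).

\bibitem{Che}{\sc J.\ P.\ Chen},
{\it The cutoff profile for exclusion processes in any dimension},
arXiv:2106.03685 (2021).

\bibitem{CG}{\sc J.\ P.\ Chen and P.\ Gon\c{c}alves},
{\it Asymptotic behavior of density in the boundary-driven exclusion process on the Sierpinski gasket},
Math. Phys. Anal. Geom., \textbf{24} (2021), 1--65.

\bibitem{DFL}{\sc A.\ De Masi, P.\ A.\ Ferrari and J.\ L.\ Lebowitz},
{\it Reaction--diffusion equations for interacting particle systems},
J. Stat. Phys., \textbf{44} (1986), 589--644.

\bibitem{vGR}{\sc B.\ van Ginkel and F.\ Redig},
{\it Hydrodynamic limit of the symmetric exclusion process on a compact Riemannian manifold},
J. Stat. Phys., \textbf{178} (2020), 75--116.

\bibitem{GJMM}{\sc P.\ Gon\c{c}alves, M.\ Jara, R.\ Marinho and O.\ Menezes},
{\it CLT for NESS of a reaction-diffusion model},
arXiv:2211.04835 (2022).

\bibitem{IKT}{\sc S.\ Ishiwata, H.\ Kawabi and K.\ Tsunoda},
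{\it Hydrodynamic limit of exclusion processes with killing on weighted Riemannian manifolds via a graph discretization},
arXiv:2609.06892 (2026).

\bibitem{JS}{\sc J.\ Jacod and A.\ N.\ Shiryaev},
{\it Limit Theorems for Stochastic Processes}, 2nd ed.,
Springer, Berlin (2003).

\bibitem{Jar06}{\sc M.\ Jara},
{\it Equilibrium fluctuations for the zero-range process on the Sierpinski gasket},
arXiv:math/0611836 (2006).

\bibitem{Jar09}{\sc M.\ Jara},
{\it Hydrodynamic limit for a zero-range process in the Sierpinski gasket},
Comm. Math. Phys., \textbf{288} (2009), 773--797.

\bibitem{JM}{\sc M.\ Jara and O.\ Menezes},
{\it Non-equilibrium fluctuations of interacting particle systems},
arXiv:1810.09526 (2018).

\bibitem{Kig}{\sc J.\ Kigami},
{\it Analysis on Fractals},
Cambridge University Press, Cambridge (2001).

\bibitem{LS}{\sc C.\ Landim and S.\ Sethuraman},
{\it Non-equilibrium fluctuations of gradient exclusion processes in dimension $d\le3$},
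arXiv:2609.37897 (2026).

\bibitem{vMT}{\sc P.\ van Meurs and K.\ Tsunoda},
{\it Hydrodynamic limit for Glauber-Kawasaki dynamics on the Sierpi\'nski gasket},
arXiv:2602.19059 (2026).

\bibitem{New}{\sc C.\ M.\ Newman},
{\it Asymptotic independence and limit theorems for positively and negatively dependent random variables},
IMS Lecture Notes Monogr. Ser., \textbf{5} (1984), 127--140.

\bibitem{PP}{\sc R.\ Pemantle and Y.\ Peres},
{\it Concentration of Lipschitz functionals of determinantal and other strong Rayleigh measures},
Combin. Probab. Comput., \textbf{23} (2014), 140--160.

\bibitem{Sal}{\sc J.\ Salez},
{\it Universality of cutoff for exclusion with reservoirs},
Ann. Probab., \textbf{51} (2023), 478--494.

\bibitem{Str}{\sc R.\ S.\ Strichartz},
{\it Differential Equations on Fractals: A Tutorial},
Princeton University Press, Princeton (2006).

\bibitem{Wag}{\sc D.\ G.\ Wagner},
{\it Multivariate stable polynomials: theory and applications},
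Bull. Amer. Math. Soc., \textbf{48} (2011), 53--84.

\end{thebibliography}
\end{document}
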